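\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generalized Periods at All Frequencies]{Sharp Generalized Periods Estimates at All Frequencies over Curves on Riemannian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the generalized periods $\int_\gamma e_\la e^{-i\nu t}\,dt$ of Laplace eigenfunctions on a compact surface for every real $\nu$. If the curvature is negative, or the geodesic flow is Anosov, they are $O((\log\la)^{-1/2})$ over every $C^2$ curve as long as $|\nu|/\la$ stays away from $1$. Over geodesics and curves of finite type, the same logarithmic gain persists through the resonance $|\nu|=\la$, with the optimal dependence on $\la-|\nu|$. In nonpositive curvature the only hypothesis left concerns flat geodesics through inflection points of $\gamma$. For quasimodes of logarithmic width, we show that the bounds are attained and that neither this hypothesis nor the finite type condition can be dropped.
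\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian surface without boundary, with Gauss curvature $K$, and let $e_\la$ satisfy
\[
-\Delta_g e_\la=\la^2e_\la,\qquad \|e_\la\|_{L^2(M)}=1.
\]
Let $\gamma$ be a compact unit-speed curve with geodesic curvature $\kappa$. The integrals $\int_\gamma e_\la e^{-i\nu t}\,dt$ are the \emph{generalized periods} of $e_\la$. For $\nu=0$ they are bounded, by work of Good \cite{Good}, Hejhal \cite{Hej} and Zelditch \cite{Zel}. Reznikov \cite{Rez} and Xi \cite{Xi1} extended this to $|\nu|\le c\la$, $c<1$. For closed geodesics and circles on hyperbolic surfaces, Reznikov conjectured a bound of $\la^{-1/2+\varepsilon}$.

Chen and Sogge \cite{CS} proved that the periods over closed geodesics tend to zero in negative curvature. Sogge, Xi and Zhang \cite{SXZ} obtained the rate $(\log\la)^{-1/2}$. Their result was carried over to other curves by Wyman \cite{Wym} and to $|\nu|\le c\la$ by Xi \cite{Xi2}. The next theorem combines the two extensions. Here $\bn$ is a unit normal to $\gamma$, and $\mathbf k(v)$ is the curvature of the limiting circle with outward normal $v$.

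\begin{theorem}[Wyman and Xi \cite{WX}]\label{WX}
Let $K\le0$, let $\gamma$ be smooth and closed, and let $\nu\in2\pi|\gamma|^{-1}\Z$. The generalized periods are $O((\log\la)^{-1/2})$, uniformly for $\nu/\la$ in a compact set of those $\epsilon\in(-1,1)$ for which
\begin{equation}\label{old}
\kappa\ne\mp\sqrt{1-\epsilon^2}\,\mathbf k(\pm\bn)\quad\text{at every point of }\gamma.
\end{equation}
\end{theorem}

For $\nu=0$, Canzani and Galkowski \cite{CG} later proved the same bound for every smooth embedded curve on a surface with Anosov geodesic flow. Brown \cite{Bro} obtained $o(1)$ bounds for $|\nu|\le c\la$ under a non-recurrence assumption. Less is known near the resonance $|\nu|=\la$, which is excluded from the asymptotics in \cite{WXZ}. There one has the $L^2(\gamma)$ restriction bounds of Burq, G\'erard and Tzvetkov \cite{BGT}, with logarithmic improvements by Blair and Sogge \cite{BS} for geodesics and by Park \cite{Par} for $\kappa\neq0$. These do not improve as $\nu$ moves away from $\la$. Such an improvement, without a logarithmic gain, appears in Marshall's work \cite{Mar} on geodesics in hyperbolic surfaces.

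In this paper we remove \eqref{old} in negative curvature and treat all frequencies. Let $\{e_j\}$ be a real orthonormal basis of eigenfunctions with frequencies $\la_j$. For a subinterval $I$ of the parameter interval of $\gamma$, put
\[
\cP_{I,\nu}\psi=\int_I\psi(\gamma(t))e^{-i\nu t}\,dt,\qquad
Q(\la,\nu)=\sup_I\Big(\sum_{|\la_j-\la|\le1/\log\la}|\cP_{I,\nu}e_j|^2\Big)^{1/2}.
\]
Thus $Q$ is the best bound for the periods, over all subarcs, of normalized quasimodes with spectrum within $1/\log\la$ of $\la$. In particular it bounds the periods of $e_\la$. Set
\[
\omega=\arccos\min(|\nu|/\la,1),\qquad
\theta=\theta(\la,\nu)=\omega+\la^{-1/2}\approx(1-\nu^2/\la^2)_+^{1/2}+\la^{-1/2}.
\]

Call a complete geodesic \emph{flat} if $K$ vanishes identically along it. Let $E_\gamma$ be the set of $\epsilon\in[0,1]$ such that no flat geodesic meets $\gamma$ at the angle $\arccos\epsilon$ at a zero of $\kappa$. Then $E_\gamma=[0,1]$ if $\kappa$ has no zeros. Also $E_\gamma=[0,1]$ for \emph{every} curve if the geodesic flow is Anosov, for instance if $K<0$. We say $\gamma$ has \emph{finite type} if it is smooth and $\kappa$ has no zero of infinite order.

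\begin{theorem}[Main Theorem]\label{main}
Suppose that $K\le0$ or that the geodesic flow is Anosov. Let $\gamma$ be a compact unit-speed $C^2$ curve and let $\mathcal K\subset E_\gamma$ be compact. The following hold uniformly for $\la\ge2$ and $\nu\in\R$ with $\cos\omega\in\mathcal K$.
\begin{enumerate}
\item[(i)] If $1\notin\mathcal K$, or $\gamma$ is a geodesic, or $\gamma$ has finite type, then
\begin{equation}\label{mainbound}
Q(\la,\nu)\le C\,\theta^{-1/2}(\log\la)^{-1/2}.
\end{equation}
\item[(ii)] If $\kappa$ has no zeros, then $Q(\la,\nu)\le C(\theta+\la^{-1/3})^{-1/2}(\log\la)^{-1/2}$.
\item[(iii)] If $\gamma$ is any smooth curve and $\eta>0$, then
\[
Q(\la,\nu)\le C_\eta\min(\la^{1/4},\theta^{-1/2-\eta})(\log\la)^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{WX} uses the values of $\mathbf k$ on the geodesics meeting $\gamma$ at the angle $\omega$, rather than on the normals. Read in that way, \eqref{old} implies $|\epsilon|\in E_\gamma$, so Theorem \ref{main} contains it. The two readings agree if $\nu=0$ or $K$ is constant. The example in Theorem \ref{sharp}(iii) shows that for quasimodes on arcs the normals do not suffice in general.
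\end{remark}

\begin{corollary}\label{cor}
If $K<0$, then for every closed $C^2$ curve and every $c<1$ the generalized periods with $|\nu|\le c\la$ are $O((\log\la)^{-1/2})$. Moreover, for all $|\nu|\le\la$,
\[
\Big|\int_\gamma e_\la e^{-i\nu t}\,dt\Big|\le C\Big(1-\frac{\nu^2}{\la^2}+\la^{-a}\Big)^{-1/4}(\log\la)^{-1/2},
\]
with $a=1$ if $K<0$ and $\gamma$ is a closed geodesic, and with $a=2/3$ if $K\le0$ and $\gamma$ is a geodesic circle.
\end{corollary}

One might hope that \eqref{mainbound} holds with no hypothesis at all, or with a better right side. The next theorem rules out both.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let the geodesic flow be Anosov, and let $\gamma$ be a closed geodesic or a closed curve of finite type. Put $\kappa_*=\max|\kappa|$. There is a $C$ with the following property. Whenever $C(\la^{-1/2}+(\kappa_*/\la)^{1/3})\le\omega_*\le1$, there are $\la'=\la+O(1)$ and $\nu\in2\pi|\gamma|^{-1}\Z$ with
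\[
\theta(\la',\nu)\approx\omega_*,\qquad Q(\la',\nu)\gtrsim\omega_*^{-1/2}(\log\la)^{-1/2}.
\]
\item[(ii)] Every surface as in Theorem \ref{main} contains a smooth curve for which $Q(\la,\nu)\ge\theta^{-1/2}(\log\la)^2$ along a sequence with $\la\to\infty$.
\item[(iii)] Let $0\le\epsilon<1$ and let $q\ge3$ be an integer. There are a surface with $K\le0$, on which $K$ vanishes only along one closed geodesic, and a curve of finite type for which $Q(\la,\nu)\gtrsim(\log\la)^{-1/(2q-2)}$ along a sequence with $\la\to\infty$ and $\nu/\la\to\epsilon$.
\end{enumerate}
\end{theorem}

We do not prove Reznikov's conjecture. By Theorem \ref{sharp}(i), progress on it requires arguments that distinguish eigenfunctions from these quasimodes.

As in \cite{SXZ,Wym,WX}, we lift the wave kernel to the universal cover, and as in \cite{WX} we separate the two sides of $\gamma$. Those papers need a nondegenerate phase in both variables. We need it in only one, and this can always be arranged. The observation that one of the two time directions is always favorable is used in a dynamical form in \cite{CG}. Each deck transformation then contributes its Hadamard coefficient times the length of a nearly stationary set. We sum these contributions along one geodesic at a time, in the spirit of \cite{BS}. The two sides of $\gamma$ are separated by a finite difference, which remains effective near resonance.

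In \S2 we reduce Theorem \ref{main} to a short-time and a long-time estimate. These are proved in \S3 and \S4. Theorem \ref{sharp} is proved in \S5. Rescaling the metric changes the spectral windows only by a constant factor, so we assume that the injectivity radius is at least $10$. Constants may depend on $M$, $\gamma$ and $\mathcal K$, but not on $\la$, $\nu$ or $I$.

\section{Reductions and a Decomposition of the Curve}

Under either assumption, $M$ has no conjugate points (see \cite{Kli} for the Anosov case). Let $\tilde M$ be the universal cover, $d$ its distance, $\Gamma$ the deck group, and $G^\tau$ the geodesic flow. Let $v$ be a unit vector at $x\in\tilde M$ and let $y=\exp_x(rv)$. Let $J(x,y)=J(y,x)$ be the length at $y$ of the normal Jacobi field that vanishes at $x$ with unit derivative. The Hessian of $d(\cdot,y)$ at $x$ has the form $u_r(v)\,v^\perp\otimes v^\perp$.

We use the following standard facts; see \cite{Ebe}. As $r\to0$, $u_r=1/r+O(r)$. As $r\to\infty$, $u_r(v)$ decreases to a continuous function $u(v)$, and the convergence is uniform by Dini's theorem. In the notation above, $u(v)=\mathbf k(-v)$. The function
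\[
w(v)=u(v)+u(-v)
\]
is nonnegative. It vanishes only if the geodesic of $v$ is flat. In that case $u(\pm v)=0$ and we are in the setting $K\le0$, where $J\ge d$.

We have $\partial_r\log J(x,\exp_x rv)=u_r(-G^rv)\ge u(-G^rv)$. Integrating this from each end of the segment and averaging gives
\begin{equation}\label{growth}
J(x,y)\ge c\exp\Big(\frac12\int_0^rw(G^\tau v)\,d\tau\Big),\qquad r\ge\tfrac14.
\end{equation}
Fix $U\ge1$ bounding $|u_r|$ and $1/J$ for $r\ge1/4$. Differentiating the Jacobi equation gives $|\nabla J|\le Ce^{Cr}$.

Lift a short arc of $\gamma$, with $\frac{D}{dt}\gamma'=\kappa\bn$. Given $y\in\tilde M$ and a sign $\vs$, let $r(t)=d(\gamma(t),y)$ and write
\[
\xi(t)=-\vs\,\nabla_xd(\gamma(t),y)=\cos\vt\,\gamma'+\sin\vt\,\bn,\qquad \vt\in\R/2\pi\Z.
\]
We write $|\vt|$ for the distance from $\vt$ to $0$. Differentiating $r$ and $\xi$ gives
\begin{equation}\label{angle}
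r'=-\vs\cos\vt,\qquad \vt'=\vs\,u_r(\vs\xi)\sin\vt-\kappa.
\end{equation}
The derivative of $\log J$ along the connecting geodesic is bounded, so
\begin{equation}\label{logJ}
|\partial_t\log J(\gamma(t),y)|\le C+Ce^{Cr}|\sin\vt|,\qquad r\ge\tfrac14.
\end{equation}

\begin{lemma}\label{kernel}
There are $c_0\ne0$ and $N$ such that the following holds. Fix $r_*\in(0,1]$. Let $T\ge1$ and let $f$ be smooth and supported in $[r_*/2,T]$. Put $a_f=f(d)J^{-1/2}$. Then
\[
\sum_j\hat f(\la-\la_j)e_j(x)e_j(y)=c_0\la^{1/2}\sum_{\alpha\in\Gamma}a_f(x,\alpha y)e^{-i\la d(x,\alpha y)}+O\big(\la^{-1/2}e^{CT}\|f\|_{C^N}\big).
\]
\end{lemma}

\begin{proof}
This is the usual consequence of the Hadamard parametrix; compare \cite[Proposition 5.1]{SXZ}. With $P=\sqrt{-\Delta_g}$, we have
\[
\hat f(\la-P)+\hat f(\la+P)=2\int f(\tau)e^{-i\la\tau}\cos(\tau P)\,d\tau,
\]
and the kernel of $\hat f(\la+P)$ is absorbed by the error. The wave kernel on $M$ is the sum over $\Gamma$ of the wave kernel on $\tilde M$, with $O(e^{CT})$ nonzero terms.

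By \cite{Ber} (see also \cite[\S\S2.4, 3.6]{Sog}), for $0<\tau\le T$ the kernel on $\tilde M$ equals
\[
\frac1{2\pi}\Big(\frac dJ\Big)^{1/2}\partial_\tau(\tau^2-d^2)_+^{-1/2}+\sum_{l=1}^{l_0}w_l(x,y)\,\tau(\tau^2-d^2)_+^{l-3/2}+\mathcal R,
\]
where $w_l$, $\mathcal R$ and $\partial_\tau\mathcal R$ are $O(e^{CT})$. Integrate against $f(\tau)e^{-i\la\tau}$. The leading singularity at $\tau=d$ gives the main term. Everything else is $O(\la^{-1/2}e^{CT}\|f\|_{C^N})$.
\end{proof}

Since the $e_j$ are real, we may take $\nu\ge0$. We may also take $\la$ large. By compactness and the triangle inequality, it suffices to fix $t_0$ and $\omega_0$ with $\cos\omega_0\in E_\gamma$, and to treat $\omega$ near $\omega_0$ and $I$ inside a short interval $I_0$ about $t_0$. We shall shrink these two neighborhoods finitely many times. There are three cases:
\begin{enumerate}
\item[(A)] $\omega_0>0$;
\item[(B)] $\omega_0=0$ and $\kappa(t_0)\ne0$;
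\item[(C)] $\omega_0=0$ and $\kappa(t_0)=0$. Here $w_0=w(\gamma'(t_0))>0$, since $1\in E_\gamma$.
\end{enumerate}

Let $\Lambda$ be a large constant depending only on $U$. We call $I$ \emph{curved} if
\[
k\le|\kappa|\le4k\ \text{ on } I\quad\text{for some }k\ge\Lambda\theta,
\]
and we then put $\Theta=\theta+(k/\la)^{1/3}$. We call $I$ \emph{straight} if $|\kappa|\le C_1\theta$ on $I$ and, in case (C), the oscillation of $\kappa$ on $I$ is at most $w_0\theta/40$. We then put $k=\Theta=\theta$. For both kinds of interval,
\begin{equation}\label{param}
\la^{-1/2}\le\Theta\le k\lesssim1,\qquad \la\Theta^3\ge k,
\end{equation}
and for curved intervals $\Theta\le2\Lambda^{-2/3}k$. Both properties pass to subintervals.

In case (A) we choose $C_1$ so that $I_0$ is straight, and we use only straight intervals. In case (B), $I_0$ is curved with $k=|\kappa(t_0)|/2$, and we use only curved intervals. In case (C) we take $C_1=4\Lambda$ and use both kinds.

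Suppose $I$ is straight and $\omega\ge\la^{-1/2}$. Then we write $\cP_{I,\nu}=\sigma_++\sigma_-$, where for $p=\pm1$
\begin{equation}\label{split}
\sigma_p\psi=\frac12\int_I\big(\psi(\gamma(t))-ip\,\psi(\gamma_1(t))\big)e^{-i\nu t}\,dt,\qquad
\gamma_1=\exp_\gamma(h\bn),\quad h=\frac\pi{2\la\sin\omega}.
\end{equation}
Here $h\approx(\la\theta)^{-1}\le\la^{-1/2}$. We call $\sigma_p$ a \emph{split piece} and put $\Omega=\{p\omega\}$. For the remaining straight intervals, and for curved ones, we call $\cP_{I,\nu}$ an \emph{unsplit piece} and put $h=0$ and $\Omega=\{\pm\omega\}$.

\begin{lemma}\label{nondeg}
There are $c_1\in(0,1/10)$, $R\ge1$ and $r_0\in(0,1)$ with the following properties. For a split piece $\sigma_p$, consider the condition
\begin{equation}\label{N}
|\vs\,u_r(\vs\xi)\sin\vt-\kappa(t)|\ge c_1\theta\quad\text{whenever } t\in I,\ |\vt-p\omega|\le c_1\theta,
\end{equation}
where $\xi=\cos\vt\,\gamma'(t)+\sin\vt\,\bn(t)$. It holds for both signs $\vs$ when $r\le2r_0$. For at least one sign, it holds for all $r\ge R$.
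\end{lemma}

\begin{proof}
The first assertion follows from $u_r\sim1/r$, since $|\sin\vt|\approx\theta$ and $|\kappa|\le C_1\theta$.

In case (A), let $\xi_p$ be the vector at $\gamma(t_0)$ with angle $p\omega_0$. The two numbers $\vs p\,u(\vs\xi_p)\sin\omega_0-\kappa(t_0)$ differ by $w(\xi_p)\sin\omega_0$. If $w(\xi_p)=0$, both equal $-\kappa(t_0)$, which is nonzero because $\cos\omega_0\in E_\gamma$. So one of them is always nonzero, and \eqref{N} follows by continuity.

In case (C), we may arrange that $\vs u_r(\vs\xi)\sin\vt/\sin\omega$ is within $w_0/10$ of $\vs p\,u(\vs\gamma'(t_0))$. These last two numbers are $w_0$ apart. Since $\theta\le\pi\sin\omega$, the function $\kappa/\sin\omega$ oscillates by less than $w_0/10$ on $I$. It therefore stays at distance at least $2w_0/5$ from one of them.
\end{proof}

We call a split piece \emph{flat} if we are in case (A) and $w(\xi_p)=0$. For a flat piece we may also arrange, in the range of \eqref{N} and for $r\ge R$, that
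\begin{equation}\label{flat}
|u_r(\pm\xi)|,\quad 1/J,\quad|\kappa(t)-\kappa(t_0)|\ \le\ |\kappa(t_0)|/10.
\end{equation}

Theorem \ref{main} rests on the next two propositions. In both, $\sigma$ is any piece.

\begin{proposition}\label{short}
For every $n\in\Z$,
\[
\sum_{|\la_j-\la-n|\le1}|\sigma e_j|^2\le C(1+|n|)^{C}\Big(\frac{|I|}\Theta+\frac1k\Big).
\]
\end{proposition}

\begin{proposition}\label{long}
Let $T=c\log\la$ with $c>0$ small. Let $f$ be supported in $[2R,T]$, with $\|f\|_{C^N}\le C$. Then
\[
\Big|\sum_j\hat f(\la-\la_j)|\sigma e_j|^2\Big|\le C\,\frac{|I|+\la^{-1/100}}\Theta.
\]
In case (C), if $\sigma=\cP_{I,\nu}$ for an arbitrary interval $I\subset I_0$, the left side is $O(\la^{1/2})$.
\end{proposition}

We shall also use the restriction estimate of \cite[Theorem 1]{BGT}. For smooth $\gamma$ it gives
\begin{equation}\label{BGT}
\sum_{|\la_j-\mu|\le1}|\cP_{I,\nu}e_j|^2\le C(1+|\mu|)^{1/2}.
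\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and with $\hat\chi$ supported in $[-1,1]$. In the formula
\[
\chi(Tx)=\frac1{2\pi T}\int\hat\chi(\tau/T)e^{-i\tau x}\,d\tau,
\]
insert a fixed even cutoff equal to $1$ on $[-2R,2R]$. This gives $T\chi(Tx)=\chi_T(x)+\operatorname{Re}\hat f(x)$. Here $\chi_T$ is rapidly decreasing, uniformly in $T$, and $f$ is as in Proposition \ref{long}. The two propositions yield
\begin{equation}\label{piece}
\sum_{|\la_j-\la|\le1/\log\la}|\sigma e_j|^2\le\frac C{\log\la}\Big(\frac{|I|+\la^{-1/100}}\Theta+\frac1k\Big).
\end{equation}
This settles cases (A) and (B); in the latter, $\Theta\approx\theta+\la^{-1/3}$. In particular it proves (ii), and it proves (i) when $1\notin\mathcal K$.

Consider case (C). If $\gamma$ is a geodesic, then $I_0$ is straight and we are done. If $\gamma$ has finite type, then $\kappa$ is monotone on each side of $t_0$, and $|\kappa|\approx|t-t_0|^q$ for some $q\ge1$. The set $\{|\kappa|\le\Lambda\theta\}$ is a union of $O(1)$ straight intervals. For $k=2^l\Lambda\theta$, the set $\{k\le|\kappa|\le2k\}$ consists of at most two curved intervals, of length $O(k^{1/q})$. Summing the square roots of \eqref{piece} gives \eqref{mainbound}, because
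\[
\sum_k\big(k^{1/(2q)}+\la^{-1/200}+(\theta/k)^{1/2}\big)\le C.
\]

Now let $\gamma$ be any smooth curve. Fix a large integer $n$ and a number $0<b\le\min(1,w_0)/200$ with $\Lambda/b\in\Z$. Cut $I_0$ into $O(\theta^{-1/n})$ intervals, on each of which $\kappa$ is within $b\theta$ of a polynomial of degree less than $n$. Cut again wherever a nonconstant polynomial equals $lb\theta$ with $|l|\le2\Lambda/b$, or $\pm2^l\Lambda\theta$ with $l\ge1$. This produces $O(\theta^{-1/n}\log(2/\theta))$ intervals, each straight or curved. So \eqref{piece} gives the bound with $\theta^{-1/2-\eta}$.

Finally, repeat the proof of \eqref{piece} using \eqref{BGT} and the last assertion of Proposition \ref{long}. This gives the bound with $\la^{1/4}$.
\end{proof}

\section{An Oscillatory Integral Lemma and Proof of Proposition \ref{short}}

Write a piece as $\sigma\psi=\int_I\sum_{l=0}^1\beta_l\,\psi(\gamma_l(t))e^{-i\nu t}\,dt$, with $\gamma_0=\gamma$. Fix a sign $\vs$ and a point $y$. Assume that $r\ge1/4$ on $I$ if $I$ is curved, and that $r\ge r_0/4$ on $I$ if $I$ is straight. For a Lipschitz function $A$ on $I$, put $\|A\|=\sup|A|+\int_I|A'|$ and
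\[
W_y(A)=\int_IA(t)\sum_l\beta_l\,e^{-i\vs\la d(\gamma_l(t),y)}e^{-i\nu t}\,dt=\int_IA\,m\,e^{i\la\phi}\,dt,
\]
where $\phi=-\vs r-\nu t/\la$. By \eqref{angle}, $\phi'=\cos\vt-\nu/\la$. With $\rho=\big||\vt|-\omega\big|$, we therefore have
\begin{equation}\label{phase}
|\phi'|\gtrsim\rho(\rho+\omega),\qquad|\phi''|=|\vt'\sin\vt|.
\end{equation}

For an unsplit piece, $m=1$. For a split piece, $|m|\le1$ and
\begin{equation}\label{m}
m=m_p(\vt)+O\Big(\frac1{\la\theta^2}\Big),\qquad|m'|\lesssim1+\frac{|\vt|}\theta,\qquad
m_p(\vt)=\frac{1-ipe^{i\la h\sin\vt}}2.
\end{equation}
The first estimate is Taylor's formula. For the second, let $0\le z\le h$. Then
\[
\partial_t\partial_z\,d(\exp_{\gamma(t)}(z\bn),y)=\operatorname{Hess}d\,(\partial_t,\partial_z)+\langle\nabla d,D_t\partial_z\rangle=O(|\vt|+|\kappa|+h).
\]
Integrate in $z$, and use $|\kappa|+h\lesssim\theta$ and $\la h\approx1/\theta$. The purpose of \eqref{split} is that $m_p(-p\omega)=0$.

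From now on we put
\[
\delta=\la^{-1/20},\qquad\vt_{\min}=\min_I|\vt|.
\]

\begin{lemma}\label{osc}
\begin{enumerate}
\item[(a)] If $\vt_{\min}\ge2\Theta$, then $|W_y(A)|\lesssim(\la\,\vt_{\min}\Theta)^{-1}\|A\|$.
\item[(b)] We have $|W_y(A)|\lesssim(\la k\Theta)^{-1/2}\|A\|$. For a split piece we assume here that \eqref{N} holds for the sign $\vs$ and the distances $r(t)$.
\item[(c)] If $\dist(\vt,\Omega)\ge\delta/4$ on the support of $A$, then $|W_y(A)|\lesssim\la^{-1}\delta^{-4}\Theta^{-1}\|A\|$. For $\sigma=\cP_{I,\nu}$ and $\Omega=\{\pm\omega\}$, this holds on any interval and without the factor $\Theta^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_IBe^{i\la\phi}\,dt\Big|\le2\la^{-1}\|B/\phi'\|.
\end{equation}
By \eqref{angle}, $|\vt'|\lesssim k+|\vt|$. Gronwall's inequality then gives
\begin{equation}\label{gronwall}
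|\vt(t)-\vt(t')|\le C|I|(k+|\vt(t)|),\qquad t,t'\in I,
\end{equation}
and $|I|$ is as small as we please. So on a curved interval one of two alternatives holds throughout $I$.
\begin{itemize}
\item $|\vt|\le k/4U$. Then $\vt$ is monotone and $|\vt'|\approx k$.
\item $|\vt|\ge k/8U\ge2\Theta$. Then $|\vt'|\lesssim|\vt|$.
\end{itemize}

(a) Here $|\phi'|\gtrsim|\vt|^2$. Either $\vt$ is monotone or $|\vt'|\lesssim|\vt|$, so $\int_I|\vt'||\vt|^{-3}\lesssim\vt_{\min}^{-2}$. For a split piece, also $|m'/\phi'|\lesssim(\theta\,\vt_{\min})^{-1}$. Now apply \eqref{ibp}.

(b) Let $I$ be curved. In the second alternative we use (a) and $\la k\Theta\ge1$. In the first, put $z=(k/\la\Theta)^{1/2}$. Then $z+\omega\gtrsim\Theta$, since either $\omega\gtrsim\Theta$ or $\Theta\approx(k/\la)^{1/3}\approx z$. The set $\{\rho\le z\}$ has measure $O(z/k)$. Its complement consists of $O(1)$ intervals on which $\phi'$ is monotone and $|\phi'|\gtrsim z\Theta$. Hence
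\[
|W_y(A)|\lesssim\Big(\frac zk+\frac1{\la z\Theta}\Big)\|A\|=2(\la k\Theta)^{-1/2}\|A\|.
\]

For an unsplit straight piece, $\la k\Theta\le4$ and there is nothing to prove. For a split piece, we may assume by (a) that $\vt_{\min}<2\theta$. Then $|\vt|+|\vt'|\lesssim\theta$ and $\|m\|\lesssim1$. By \eqref{gronwall}, $\vt$ varies by less than $c_1\theta/2$. So one of the following holds throughout $I$.
\begin{enumerate}
\item[1.] $|\vt-p\omega|\le c_1\theta$. Then $|\phi''|\gtrsim\theta^2$ by \eqref{N}, and van der Corput's lemma gives the bound $(\la\theta^2)^{-1/2}\|A\|$.
\item[2.] $|\vt+p\omega|\le c_1\theta$. By \eqref{m}, we may replace $m$ by $m_p(\vt)$ at a cost of $(\la\theta^2)^{-1}\|A\|$. The function $m_p(\vt)/(\cos\vt-\cos\omega)$ has a removable singularity at $-p\omega$. It is $O(\theta^{-2})$, and its $\vt$-derivative is $O(\theta^{-3})$. So \eqref{ibp} gives the bound $(\la\theta^2)^{-1}\|A\|$.
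\item[3.] $\rho\ge c_1\theta/2$. Then $|\phi'|\gtrsim\theta^2\gtrsim|\phi''|$, and \eqref{ibp} gives $(\la\theta^2)^{-1}\|A\|$.
\end{enumerate}

(c) If $\rho\ge c_1\delta/20$ on the support of $A$, we use \eqref{ibp} with $|\phi'|\gtrsim\delta^2$ and $|\phi''|\lesssim1$, and with $|m'|\lesssim\theta^{-1}$ in the split case. Otherwise the piece is split, and $|\vt+p\omega|<c_1\delta/20$ at a point where $|\vt-p\omega|\ge\delta/4$. This forces $\theta\ge\delta/10$, and it puts us in situation 2. The bound obtained there does not use \eqref{N} and is sufficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Let $r_*=1$ if $I$ is curved and $r_*=r_0$ if $I$ is straight. Fix a nonzero bump function $f\ge0$ supported in $[r_*/2,r_*]$, so that $|\hat f|\gtrsim1$ on $[-1,1]$. Let $f_n(\tau)=e^{-in\tau}f(\tau)$. By orthogonality, the sum to be estimated is at most
\[
C\int_M\Big|\sum_j\hat f_n(\la-\la_j)(\sigma e_j)\,e_j(y)\Big|^2dy.
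\]

Apply Lemma \ref{kernel}, and evaluate the amplitude on $\gamma$ in place of $\gamma_1$. Since $\la^{1/2}h\lesssim1$, the inner sum is $c_0\la^{1/2}W_y(A_y)+O((1+|n|)^N)$. Here $\vs=+$, $A_y=a_{f_n}(\gamma(\cdot),y)$ and $\|A_y\|\lesssim1+|n|$. The error is acceptable because $k\lesssim1$.

Only points $y$ with $r_*/4\le r\le2r_*$ on $I$ contribute, so Lemma \ref{osc}(a) and (b) apply. Use polar coordinates about a point of the arc. By \eqref{gronwall}, the contributing points with $\vt_{\min}\le z$ have area $O(z+k|I|)$. Therefore
\[
\frac\la{(1+|n|)^2}\int|W_y(A_y)|^2dy\lesssim\frac{\Theta+k|I|}{k\Theta}+\sum_{z=2^l\Theta,\ l\ge1}\frac{z+k|I|}{\la z^2\Theta^2}\lesssim\frac1k+\frac{|I|}\Theta,
\]
where the last step uses \eqref{param}.
\end{proof}

\section{Counting Returns and Proof of Proposition \ref{long}}

We call a term \emph{negligible} if it is $O(e^{CT}\la^{-1/40}\Theta^{-1})$. If $c$ is small, then $O(e^{CT})$ negligible terms sum to $O(\la^{-1/100}\Theta^{-1})$. We also take $c$ so small that $e^{CT}\delta^{1/2}\to0$ for each constant $C$ that occurs below.

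Apply Lemma \ref{kernel}, and again evaluate the amplitude on $\gamma$. This costs $O(e^{CT}\la^{1/2}h)$, which is negligible. It remains to bound $\sum_\alpha|\mathcal I_\alpha|$, where
\[
\mathcal I_\alpha=\la^{1/2}\iint_{I\times I}a_\alpha(t,s)\sum_{l,l'}\beta_l\overline{\beta_{l'}}\,e^{-i\la d(\gamma_l(t),\alpha\gamma_{l'}(s))}e^{-i\nu(t-s)}\,dt\,ds
\]
and $a_\alpha(t,s)=a_f(\gamma(t),\alpha\gamma(s))$. We keep only the $O(e^{CT})$ elements $\alpha$ with $a_\alpha\not\equiv0$. For these, all the distances involved lie in $[R,T+1]$.

The $t$-integrals have the form $W_y$ with $\vs=+$. The $s$-integrals are complex conjugates of integrals $W_y$ with $\vs=-$. The argument below is symmetric in $t$ and $s$. So for a split piece we may assume, by Lemma \ref{nondeg}, that \eqref{N} holds with $\vs=+$.

Let $\xi_1$ and $\xi_2$ be the initial and final unit tangents of the geodesic from $\gamma(t)$ to $\alpha\gamma(s)$. Let $\vt_1$ and $\vt_2$ be their angles with the two arcs, and write $J_\alpha(t,s)=J(\gamma(t),\alpha\gamma(s))$. By \eqref{angle} and the definition of $J$,
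\begin{equation}\label{matrix}
\begin{aligned}
\partial_t\vt_1&=u_r(\xi_1)\sin\vt_1-\kappa(t),&\qquad|\partial_s\vt_1|&=|\sin\vt_2|/J_\alpha,\\
\partial_s\vt_2&=-u_r(-\xi_2)\sin\vt_2-\kappa(s),&|\partial_t\vt_2|&=|\sin\vt_1|/J_\alpha.
\end{aligned}
\end{equation}
Put
\[
D_\alpha=\max_{l=1,2}\dist(\vt_l,\Omega),\qquad Z_\alpha=\{(t,s)\in I\times I:D_\alpha\le2\delta\},
\]
and let $S_\alpha$ be the projection of $Z_\alpha$ onto the $s$-axis.

\begin{lemma}\label{small}
If the piece is flat, or is curved with $k\ge\delta^{1/2}$, then $|S_\alpha|\lesssim\delta^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $Z_\alpha$ is nonempty. In the curved case, $|\vt_l|\le\omega+2\delta\le k/16U$ at a point of $Z_\alpha$. By \eqref{matrix} and Gronwall's inequality, $|\vt_l|\le k/4U$ on all of $I\times I$. So $\partial_t\vt_1$ and $\partial_s\vt_2$ have constant signs and modulus at least $3k/4$, while the other two derivatives have modulus at most $k/4$.

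In the flat case $k\approx1$, and $|\vt_l-p\omega|\le c_1\theta$ on $I\times I$ because $I$ is short. Then \eqref{flat} gives the same conclusion with $|\kappa(t_0)|$ in place of $k$.

In both cases the map $(\vt_1,\vt_2)$ multiplies distances by at least a constant times $k$. Hence $Z_\alpha$ is covered by four sets of diameter $O(\delta/k)$.
\end{proof}

This lemma covers case (B) and the flat pieces in case (A). In the remaining situations $w(\xi_p)>0$ or $w_0>0$. By continuity, there is then a $c_2>0$ such that
\begin{equation}\label{regular}
w(\xi_1),\ w(\xi_2)\ge c_2\quad\text{on }Z_\alpha.
\end{equation}

\begin{lemma}\label{count}
Assume \eqref{regular} and fix $s\in I$. For each $\alpha$ with $s\in S_\alpha$, choose $t_\alpha$ with $(t_\alpha,s)\in Z_\alpha$. Then $\sum_\alpha J_\alpha(t_\alpha,s)^{-1/2}\le C$.
\end{lemma}

\begin{proof}
At most two unit vectors at $\gamma(s)$ have their angle in $\Omega$. Fix one of them, $\xi^*$, and consider those $\alpha$ for which $\alpha_*^{-1}\xi_2$ is within $2\delta$ of $\xi^*$. Put
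\[
\zeta(\tau)=G^{-\tau}\xi^*,\qquad\zeta_\alpha(\tau)=G^{-\tau}\alpha_*^{-1}\xi_2,\qquad r_\alpha=d(\gamma(t_\alpha),\alpha\gamma(s)).
\]
For $0\le\tau\le T+1$, the distance between $\zeta(\tau)$ and $\zeta_\alpha(\tau)$ is $O(e^{CT}\delta)=o(1)$. Moreover $\zeta_\alpha(r_\alpha)=\alpha_*^{-1}\xi_1$.

It follows that the base point of $\zeta(r_\alpha)$ is within distance $1$ of $\alpha^{-1}\gamma(t_0)$. Distinct points of a $\Gamma$-orbit are at least $20$ apart, so the numbers $r_\alpha$ are $1$-separated. List them as $r_{\alpha_1}<r_{\alpha_2}<\cdots$.

By \eqref{regular}, $w(\zeta(r_{\alpha_l}))\ge c_2-o(1)$ for every $l$. Since $w$ is uniformly continuous, $w(\zeta_{\alpha_n}(\tau))\ge c_2/2$ on an interval of fixed length about $r_{\alpha_l}$, for each $l<n$. As $w\ge0$ everywhere, \eqref{growth} gives $J_{\alpha_n}\gtrsim e^{c_3n}$ for some $c_3>0$. The lemma follows.
\end{proof}

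\begin{proof}[Proof of Proposition \ref{long}]
We first discard the nonstationary part. Choose $\chi_\alpha(s)\in[0,1]$ that is supported in $S_\alpha$, equals $1$ where $\min_tD_\alpha\le\delta$, and has Lipschitz constant $O(1/\delta)$. Using a Lipschitz function of $\dist(\vt_1,\Omega)/\delta$, split $1-\chi_\alpha$ into two parts. The first is supported where $\dist(\vt_1,\Omega)\ge\delta/2$, and the second where $\dist(\vt_2,\Omega)\ge\delta$.

Moving the opposite endpoint from $\gamma$ to $\gamma_1$ changes these angles by $O(h)=o(\delta)$. So Lemma \ref{osc}(c) applies, in $t$ for the first part and in $s$ for the second. Both parts contribute $O(e^{CT}\la^{-1/2}\delta^{-5}\Theta^{-1})$, which is negligible. Up to a negligible term, then,
\begin{equation}\label{reduced}
|\mathcal I_\alpha|\le\la^{1/2}\int_{S_\alpha}\max_{l'}\big|W_{\alpha\gamma_{l'}(s)}(a_\alpha(\cdot,s))\big|\,ds.
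\end{equation}

Note that $(k\Theta)^{-1/2}\le\Theta^{-1}$. In the situations covered by Lemma \ref{small}, Lemma \ref{osc}(b) shows that \eqref{reduced} is negligible. We now assume that we are in none of those situations, so that \eqref{regular} holds.

Fix $s\in S_\alpha$, a point $(t_\alpha,s)\in Z_\alpha$, and $y=\alpha\gamma_{l'}(s)$. We define a subinterval $I^*$ containing $t_\alpha$ as follows.
\begin{itemize}
\item If $k\le\delta^{1/2}$, let $I^*=I$. By \eqref{gronwall}, $|\vt_1|\lesssim\delta^{1/2}$ on $I$.
\item If $k>\delta^{1/2}$, the piece is split and $|\vt(t_\alpha)-p\omega|\le3\delta=o(\theta)$. We are therefore in situation 1 of the proof of Lemma \ref{osc}, where $|\vt'|\ge c_1\theta$. Let $I^*=\{t\in I:|t-t_\alpha|\le4\delta/(c_1\theta)\}$. Off $I^*$ we have $|\vt-p\omega|\ge\delta$. By Lemma \ref{osc}(c), the two remaining intervals make a negligible contribution to \eqref{reduced}.
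\end{itemize}

In both cases $\int_{I^*}|\sin\vt_1|\,dt\lesssim\delta^{1/2}$. By \eqref{logJ}, the total variation of $\log J_\alpha(\cdot,s)$ on $I^*$ is $O(1)$. So on $I^*$ we have $\|a_\alpha(\cdot,s)\|\lesssim J_\alpha(t_\alpha,s)^{-1/2}$. Lemma \ref{osc}(b) and Lemma \ref{count} now give, up to negligible terms,
\[
\sum_\alpha|\mathcal I_\alpha|\lesssim\frac1\Theta\int_I\ \sum_{\alpha:\,s\in S_\alpha}\ \max_{t:\,(t,s)\in Z_\alpha}J_\alpha(t,s)^{-1/2}\,ds\lesssim\frac{|I|}\Theta.
\]
This proves the first assertion.

For the last assertion, take $\Omega=\{\pm\omega\}$; then \eqref{regular} holds in case (C). Replace $\chi_\alpha$ by a Lipschitz function of $D_\alpha/\delta$ that is supported in $Z_\alpha$ and equals $1$ where $D_\alpha\le\delta$. As above, Lemma \ref{osc}(c) shows that the complementary part is $O(e^{CT}\la^{-1/4})$. The rest is at most $C\la^{1/2}\sum_\alpha\iint_{Z_\alpha}J_\alpha^{-1/2}$. This is $O(\la^{1/2})$, by Lemma \ref{count} applied for each $(t,s)$.
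\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $K<0$, then $E_\gamma=[0,1]$ and Theorem \ref{main}(i) applies. If $K\le0$, a geodesic circle has nonvanishing curvature and Theorem \ref{main}(ii) applies.
\end{proof}

\section{Lower Bounds and Proof of Theorem \ref{sharp}}

Fix a bump function $f\ge0$ supported in $[1/2,1]$ and equal to $1$ on $[0.6,0.9]$. Put
\[
F_y(t)=\sum_j\hat f(\la-\la_j)e_j(\gamma(t))e_j(y).
\]
By Lemma \ref{kernel}, $F_y(t)=c_0\la^{1/2}a_f(\gamma(t),y)e^{-i\la d(\gamma(t),y)}+O(\la^{-1/2})$, where $d$ now denotes the distance in $M$. For an interval $I$ we have
\begin{equation}\label{S}
S(\nu):=\int_M\Big|\int_IF_y(t)e^{-i\nu t}\,dt\Big|^2dy=\sum_j|\hat f(\la-\la_j)|^2|\cP_{I,\nu}e_j|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $I$ be the whole parameter interval of the closed curve, and let $B=\la\omega_*^2/10$. Choose a Schwartz function $\chi$ with $\int\chi=1$ and with $\hat\chi$ supported in $[-1,1]$. Put
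\[
H_y(t)=\int_\R B\chi(Bz)e^{i\la z\cos\omega_*}F_y(t-z)\,dz.
\]
By Parseval's identity, $\int_M\int_I|H_y|^2\lesssim\sum S(\nu)$. The sum is over the $O(B)$ frequencies $\nu\in2\pi|\gamma|^{-1}\Z$ with $|\nu-\la\cos\omega_*|\le B$. All of these have $\theta(\la,\nu)\approx\omega_*$.

Choose $L$ large, so that $\int_{|z|>L}|\chi|$ is small, and then $b>0$ so that $bL$ is small. Consider the pairs $(t,y)$ with $0.7\le d(\gamma(t),y)\le0.8$ and $|\vt(t)-\omega_*|\le b\omega_*$, where $\vs=+$. They form a set of measure $\gtrsim\omega_*$.

For $|z|\le L/B$, \eqref{angle} shows that $\vt(t-z)-\vt(t)=O((\kappa_*+\omega_*)L/B)$. This is at most $b\omega_*$ if the constant $C$ in the statement is large. The phase in $H_y(t)$ then has $z$-derivative $\la(\cos\omega_*-\cos\vt(t-z))=O(bB)$. So the phase and the amplitude are both nearly constant on $|z|\le L/B$, and $|H_y(t)|\gtrsim\la^{1/2}$. Hence $\sum S(\nu)\gtrsim\la\omega_*$, and some $\nu$ has $S(\nu)\gtrsim1/\omega_*$.

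It remains to locate a short window. For $|n|\le\la^{1/2}$, the ratio of $\theta(\la+n,\nu)$ to $\omega_*$ and its reciprocal are both $O((1+|n|)^{1/2})$. By \eqref{mainbound},
\[
\sum_{|\la_j-\la-n|\le1}|\cP_{I,\nu}e_j|^2\lesssim(1+|n|)^{1/2}/\omega_*.
\]
For larger $|n|$ we have \eqref{BGT}. Since $\hat f$ decreases rapidly, half of \eqref{S} comes from $|\la_j-\la|\le n_0$, for a fixed $n_0$. This range is covered by $O(\log\la)$ of the windows defining $Q$. One of them therefore carries $\gtrsim1/(\omega_*\log\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Take Fermi coordinates $(x,z)$ along a geodesic, so that the metric is $(1+O(z^2))dx^2+dz^2$. For $n\ge2$, let $X_n=[1/n,\,1/n+1/(10n^2)]$. Let $\chi_n$ be a rescaled bump function equal to $1$ on $X_n$ and supported in its double. Let $V_n$ be the $1$-periodic triangle wave with slopes $\pm1$, mollified at scale $n^{-20}$. For a small $b>0$, let $\gamma$ be the graph over $[0,1]$ of
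\[
Z(x)=b\sum_{n\ge2}e^{-n/2}\chi_n(x)V_n(n^{10}x).
\]
The terms have disjoint supports, and each derivative of the $n$-th term tends to zero uniformly. So $Z$ is smooth.

Put $\la=e^n$, and let $I$ parametrize the arc over $X_n$. On $X_n$ we have $|Z|\lesssim b\la^{-1/2}$ and $|Z'|\le bn^{10}\la^{-1/2}$, with equality in the latter outside a set of measure $O(n^{-20})$. The arc length parameter is therefore
\[
t=\Big(1+\frac{b^2n^{20}}{2\la}\Big)x+\text{const}+O(b^2/\la).
\]
Let $\nu=\la(1+b^2n^{20}/2\la)^{-1}$. Then $\nu t=\la x+\text{const}+O(b^2)$.

If $y=(x',z')$ with $0.7\le x'-1/n\le0.8$ and $|z'|\le b\la^{-1/2}$, then $d(\gamma(t),y)=x'-x+O(b^2/\la)$. So the phase of $F_y(t)e^{-i\nu t}$ varies by only $O(b^2)$ on $I$. These points $y$ have area $\approx\la^{-1/2}$, and hence $S(\nu)\gtrsim\la^{1/2}n^{-4}$.

By \eqref{BGT}, the terms of \eqref{S} with $|\la_j-\la|>n$ contribute $O(\la^{1/2}n^{-10})$. The maxima of $|\hat f(\la-\cdot)|^2$ over windows of length $\approx1/n$ sum to $O(n)$. So $Q(\la',\nu)^2\gtrsim\la^{1/2}n^{-5}$ for some $\la'=\la+O(n)$. Since $\theta(\la',\nu)\approx n^{10}\la^{-1/2}$, we get $\theta Q^2\gtrsim n^5$, where $n\approx\log\la'$.
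\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
In a closed hyperbolic surface, a collar about a simple closed geodesic has the metric $dx^2+\cosh^2x\,dz^2$, with $z\in\R/L\Z$. Replace $\cosh x$ by a smooth even function $G$ that agrees with it near the ends of the collar, equals $(1-x^{2q})^{-1/2}$ near $0$, and has $G''>0$ for $x\ne0$. This is possible because $0<\cosh x-1<x\sinh x$ for $x>0$. Then $K=-G''/G$ vanishes only on $\{x=0\}$.

Near $\{x=0\}$, the function $\Phi=z+x^{q+1}/(q+1)$ satisfies $|\nabla\Phi|=1$ and $\Delta_g\Phi\sim qx^{q-1}$. Let $\gamma$ be a short integral curve of $\epsilon\nabla\Phi+\sqrt{1-\epsilon^2}(\nabla\Phi)^\perp$ with $\gamma(0)=(0,0)$. Then $\Phi(\gamma(t))=\epsilon t$, and $\gamma$ crosses $\{x=0\}$ transversally. Also $|\kappa|=\sqrt{1-\epsilon^2}\,|\Delta_g\Phi|$, so $\gamma$ has finite type. If $\epsilon\neq0$, the normal geodesic at $\gamma(0)$ enters $\{K<0\}$ in both directions. In that case \eqref{old} holds on $\gamma$, provided $\gamma$ is short enough.

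Let $\la\in2\pi L^{-1}\Z$ be large, and put $\nu=\epsilon\la$ and $\ell=(\log\la)^{-1/(q-1)}$. For a bump function $\chi\ge0$ with $\chi(0)=1$, let
\[
\psi=\ell^{-1/2}\chi(x/\ell)e^{i\la\Phi}.
\]
With $I$ the whole parameter interval, we have
\[
\|\psi\|_2\approx1,\qquad\cP_{I,\nu}\psi\approx\ell^{1/2},\qquad\|(\Delta_g+\la^2)\psi\|_2\lesssim\la\ell^{q-1}+\ell^{-2}.
\]
In particular $\|(P-\la)\psi\|_2\lesssim1/\log\la$.

Decompose the spectrum of $\psi$ into windows of length $1/\log\la$ within distance $\la^{1/2}$ of $\la$, and into unit windows elsewhere. Apply the Cauchy--Schwarz inequality, using \eqref{BGT} on the unit windows. This gives
\[
|\cP_{I,\nu}\psi|\lesssim\big(\|\psi\|_2+\log\la\,\|(P-\la)\psi\|_2\big)\sup_{|\la'-\la|\le2\la^{1/2}}Q(\la',\nu)+\|(P-\la)\psi\|_2.
\]
Hence the supremum is $\gtrsim\ell^{1/2}=(\log\la)^{-1/(2q-2)}$.
\end{proof}

\end{document}
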